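# Resolution limit and resonant enhancement of acceleration-induced vortex transport in joined atomtronic circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

**Acceleration can move a persistent current between two joined ring condensates, an effect proposed as an accelerometer by A. Chaika *et al.*, arXiv:2410.23818. We find the resolution limit of this scheme and show how to exceed it. In the acoustic model of the circuit, with a Josephson gate and thermal noise, we bound the resolution of every protocol that acts only on the gate, feedback included. The bound is asymptotically attained, and is about $10^{-3}g$ for a one-second run of the proposed device at 20 nK. We then show that an elliptic modulation of the compressibility turns a constant acceleration into a resonant drive, while every sound mode remains parametrically stable. The vortex bias grows linearly in time up to the sound lifetime, and the noise stays at its thermal level. One final reading of the vortex position then beats all gate-only protocols by a factor proportional to the ratio of sound speed to flow speed. For the original trap and a sound quality factor near 60, the bias is amplified about 400 times and the resolution is about $10^{-5}g$.**

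## 1 Introduction

Quantized circulation gives a ring-shaped Bose-Einstein condensate a long-lived digital state. This makes persistent currents attractive as the output of atomtronic sensors [1]: a weak force needs only to decide which winding number is found at the end of a run.

Bland *et al.* showed that circulation can pass between two adjoining rings through a tunable gate [2]. Chaika *et al.* found numerically that acceleration favors the leading ring [3]. Under strong damping the vortex transfers at an acceleration-dependent barrier height, from which their noise-free simulations resolved $10^{-6}g$. They left open the role of fluctuations and rigorous limits on performance. Subsequent work described the circuit by a one-dimensional acoustic model, tested it against Gross-Pitaevskii simulations, and drove transfers by modulating the gate [4]. In both studies a constant acceleration acts mainly as a static bias. Related proposals use transfer thresholds to sense rotation [5], Josephson dynamics in concentric rings to sense acceleration [6], and phonons to sense oscillating forces [7].

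This work extends Refs. [3,4] in two ways. First, we derive a sharp limit on the resolution of arbitrary gate protocols. Second, we construct a protocol that exceeds this limit by making the bias accumulate in time. The principle is that of the vibrating capacitor, which converts a static potential into an alternating current [8]. In a condensate, modulating the interactions can also amplify sound parametrically, an effect proposed for force sensing [9] and responsible for Faraday patterns [10]. We avoid amplifying thermal sound by using the classical one-gap property of the Lamé equation [11], familiar from cosmological preheating [12]. All results are analytical and hold within the model of Sec. 2.1. The quoted numbers are evaluations of our formulas.

## 2 Vortex transfer in the accelerating double-ring system

### 2.1 Double-ring geometry and acoustic model

We consider $N$ atoms of mass $M$ in two touching rings of radius $R$. With the gate open, they form one wire $-\ell\le s\le\ell$ with identified ends, where $\ell=2\pi R$ and

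$$
x(s)=R\,\mathrm{sgn}(s)\,[1-\cos(s/R)],\qquad y(s)=-R\sin(|s|/R). \tag{1}
$$

The right ring is $s>0$, and the banks of the gate lie at $s=0$ and $s=\ell$. Acceleration adds the potential $U(s)=M(a_xx+a_yy)$.

The wire carries an odd total winding $W>0$, with $W=1$ for a single vortex. Its flow speed is $v=W\hbar/2MR$, its sound speed is $c$, and $\mathcal M=v/c<1$. We write $n_0=N/2\ell$ and $\kappa=Mc^2/n_0$.

Let $\rho$ and $\theta$ be the deviations of line density and phase from uniform flow, and define the gate phase $\varphi=\theta(\ell)-\theta(0)$. The right and left arcs accumulate phases $\pi W\pm\varphi$. Their winding numbers $n_R$ and $n_L$ are the integers nearest to $(\pi W\pm\varphi)/2\pi$, so $n_R>n_L$ exactly when $\varphi>0$.

We treat the bulk to quadratic order and keep the gate fully nonlinear, as is standard for a junction in a superfluid wire [13]:

$$
H=\int\!ds\left[\frac{\hbar^2n_0}{2M}\theta'^2+\hbar v\rho\,\theta'+\frac{\kappa\Lambda(t)}{2}\rho^2+U\rho\right]+E_J(t)\cos\varphi . \tag{2}
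$$

The last term is $-E_J\cos(\pi W+\varphi)$. The coupling $E_J$ falls as the barrier amplitude $V_0$ rises. An open gate has $E_J=0$, while a closed gate pins $\varphi$ to an odd multiple of $\pi$.

The factor $\Lambda(t)$ is a second control, equal to one in Refs. [3,4]. It is realized by multiplying the interaction strength and the trap potential by the same factor. This leaves the unaccelerated Thomas-Fermi profile unchanged and rescales only its compressibility.

The equations of motion are

$$
\begin{aligned}
\hbar(\partial_t+v\partial_s)\theta&=-\kappa\Lambda\rho-U,\\
\hbar(\partial_t+v\partial_s)\rho&=-\frac{\hbar^2n_0}{M}\theta''+\eta\,\partial_t\theta-\xi-E_J\sin\varphi\,[\delta(s-\ell)-\delta(s)].
\end{aligned}\tag{3}
$$

Here $\eta=2\gamma\hbar n_0$, and $\gamma$ is the damping factor of the dissipative Gross-Pitaevskii equation. The Gaussian noise is fixed by the fluctuation-dissipation relation [14],

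$$
\langle\xi(s,t)\xi(s',t')\rangle=2\eta k_BT\,\delta(s-s')\delta(t-t').
$$

The spatially uniform mode decouples and is omitted.

For $U=E_J=\xi=0$ and $\Lambda=1$, Eq. (3) is the acoustic model of Ref. [4]. Its undamped frequencies are $j(\omega\pm\Omega)$, $j=1,2,\dots$, and its damping rate is $\Gamma$, where

$$
\omega=\frac{c}{2R},\qquad \Omega=\mathcal M\omega,\qquad \Gamma=\frac{2\gamma Mc^2}{\hbar}. \tag{4}
$$

The model assumes $|\mathbf a|R\ll c^2$, small density changes, and $k_BT\gg\hbar\omega$.

For examples we take the sodium trap of Ref. [3], with $N=10^6$, $R=22.6\,\mu$m and $\mu/2\pi\hbar=2$ kHz. We use $Mc^2=2\mu/3$ [4], $W=1$ and $T=20$ nK. Then $\omega=106\ \mathrm s^{-1}$, $\Omega=1.35\ \mathrm s^{-1}$ and $\mathcal M=0.0127$.

### 2.2 Static bias and critical barrier

At $\Lambda=1$, completing the squares in Eq. (2) gives, up to a constant,

$$
H=\frac{K\ell}{4}\int(\theta'-\theta_a')^2ds+\frac\kappa2\int\Big(\rho+\frac{U+\hbar v\theta'}{\kappa}\Big)^2ds+E_J\cos\varphi, \tag{5}
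$$

where

$$
K=\frac{N\hbar^2(1-\mathcal M^2)}{M\ell^2},\qquad \theta_a'=\frac{vU}{\hbar(c^2-v^2)} .
$$

At fixed $\varphi$ the minimum is $\theta=\theta_a+(\varphi-\varphi_0)h$, with $h(s)=|s|/\ell-1/2$. Its energy is

$$
\frac K2(\varphi-\varphi_0)^2+E_J\cos\varphi,\qquad \varphi_0=\int_0^\ell\theta_a'\,ds=\frac{\pi WRa_x}{c^2-v^2}. \tag{6}
$$

This is the potential of an rf SQUID [15], with acceleration in place of magnetic flux. For $a_x>0$, the minimum with the extra vortex in the trailing ring disappears when the first two derivatives vanish together:

$$
E_{J,\rm cr}=K\sec\alpha,\qquad \tan\alpha-\alpha=\varphi_0 . \tag{7}
$$

For small bias, $E_{J,\rm cr}/K\simeq1+\tfrac12(3\varphi_0)^{2/3}$. At small $\mathcal M$ the critical barrier therefore falls monotonically with $Wa_x$, which accounts for the trends with acceleration and winding found in Ref. [3].

With the gate open, $\varphi$ is Gaussian with mean $\varphi_0$ and standard deviation

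$$
\sigma=\sqrt{k_BT/K}.
$$

In our example $\sigma=0.14$ and $\varphi_0=30\,a_x/g$. At $10^{-6}g$ the bias is thus far below the noise. It remains to determine how much a well-chosen protocol can recover.

## 3 Effect of thermal fluctuations

### 3.1 Arbitrary protocols

A run of duration $t$ starts in thermal equilibrium, with $\gamma>0$ and the gate either open or closed. We allow any prescribed, continuously differentiable $\Lambda>0$ with $\Lambda(0)=1$. We also allow any gate sequence $E_J$, including one that depends on earlier values of $\varphi$.

Let $P(\mathbf a)$ be the probability of any event determined by the history of $\varphi$. Examples are a transfer before a given barrier height, or a given final winding number. With $\Phi$ the standard normal distribution function, set

$$
S(\mathbf a)=\big|\Phi^{-1}[P(\mathbf a)]-\Phi^{-1}[P(0)]\big| .
$$

We define the resolution $\delta a$ along a given direction as the smallest acceleration with $S=1$. For instance, $\delta a$ raises a transfer probability from 50% to 84%.

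Every such protocol obeys

$$
S^2\le D^2\equiv\beta\,\frac{\varphi_0^2}{\sigma^2}+\frac{1}{2\eta k_BT}\int_0^t\!dt'\!\int\!ds\,f^2 , \tag{8}
$$

where $\beta=6/5$ for an initially open gate and $\beta=1/5$ for an initially closed one. The function $f$ is

$$
f=\frac{K\ell}{2}\varphi_0\,q''+\frac\hbar\kappa(\partial_t+v\partial_s)\big[(\Lambda^{-1}-1)\tilde U\big], \tag{9}
$$

with

$$
q(s)=\frac{3s^2}{\ell^2}-\frac{2|s|^3}{\ell^3}-\frac12,\qquad \tilde U=U+\hbar v(\theta_a'-\varphi_0q').
$$

The proof is given in Appendix A. It uses a change of variables that removes the acceleration without changing $\varphi$, at the cost of shifting the noise and the initial data. Since $\varphi$ is untouched, the nonlinear gate drops out of the bound.

### 3.2 Gate-only protocols

For $\Lambda=1$, using $\int q''^2ds=24/\ell^3$ in Eq. (8) gives

$$
\boxed{\ \delta a_x\ \ge\ \delta a_{\rm gate}\equiv\frac{(c^2-v^2)\,\sigma}{\pi WR\,\sqrt{\beta+t/2\tau}},\qquad \tau=\frac{\gamma\hbar N}{6K}.\ } \tag{10}
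$$

There is no response to $a_y$. The bound covers both the barrier ramps of Ref. [3] and the gate modulation of Ref. [4]. For $t\gg\tau$ it becomes

$$
\delta a_{\rm gate}\simeq\frac{4\pi MRc^2}{W}\sqrt{\frac{\gamma k_BT}{3N\hbar^3t}} . \tag{11}
$$

The constant in Eq. (11) is optimal. As shown in Appendix A, it is attained for $t\to\infty$ by leaving the gate open and recording the sign of the time average of $\varphi$.

At the operating point $\gamma=0.02$ of Ref. [3], our example has $\tau=24$ ms, and a one-second run has $\delta a_x\gtrsim10^{-3}g$. Since $D^2$ adds over independent devices, an array would need about $10^6$ of them to reach $10^{-6}g$ in that time.

Equation (11) shows two reasons for this. Strong damping brings strong noise, and the static bias is proportional to a very small flow speed. Weak damping and large $W$ improve the limit, but the protocol just described needs an ideal continuous measurement. We now remove the dependence on flow speed and use only one final reading.

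## 4 Resonant response to acceleration in the plane

At small $\mathcal M$, acceleration tilts the equilibrium density by $-U/\kappa\Lambda$. Modulating $\Lambda$ moves this equilibrium back and forth, and so drives sound with a strength proportional to $\mathbf a$. We choose the waveform so that it does not also amplify the thermal sound already present.

### 4.1 A modulation without parametric instability

With the gate open, take

$$
\Lambda(t)=\mathrm{dn}^4(\vartheta|m),\qquad \frac{d\vartheta}{dt}=\nu\,\mathrm{dn}^2(\vartheta|m),\qquad \vartheta(0)=0, \tag{12}
$$

where dn is the Jacobi function with parameter $0<m<1$, and $0<\nu<\omega$. Then $\Lambda$ oscillates between $1$ and $(1-m)^2$, with a period that we call $t_p$. For mode $j$ define

$$
\lambda_j=\frac{j^2\omega^2}{\nu^2},\qquad r_j^2=1+\frac{m}{\lambda_j-1},\qquad b_j^2=\frac{\lambda_j-\mathrm{dn}^2\vartheta}{(\lambda_j-1)\,\mathrm{dn}^2\vartheta}.
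$$

Without damping or forcing, the density amplitude of this mode is exactly a combination of

$$
b_j(t)\,e^{\pm i\Theta_j(t)-ij\Omega t},\qquad \Theta_j(t)=j\omega r_j\int_0^t\frac{dt'}{b_j^2} \tag{13}
$$

(Appendix B). Since $b_j$ is periodic and $\Theta_j$ is real, no mode is parametrically unstable, whatever the depth $m$.

We tune $\nu$ to the lowest wave running against the flow:

$$
\Theta_1(t_p)-\Omega t_p=2\pi . \tag{14}
$$

For small $m$ and $\mathcal M$, the left side is $(\pi\omega/\nu)[1+O(m+\mathcal M)]$ near $\nu=\omega/2$. By continuity there is a solution $\nu=(\omega/2)[1+O(m+\mathcal M)]$.

### 4.2 Growth of the bias

Start from equilibrium with the gate open and apply $p$ cycles, lasting $t=pt_p$. Then hold $\Lambda=1$ for a delay $\chi/\omega$, with $0\le\chi<2\pi$. Suppose that

$$
\epsilon=m+\mathcal M+\Gamma/\omega\ll1 .
$$

The final gate phase is Gaussian, with

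$$
\boxed{\begin{aligned}
\langle\varphi\rangle&=\varphi_0+\frac{4mMR}{3\pi\hbar}\Big\{\mathrm{Re}\big[(a_y+2ia_x)(t_+e^{i\chi}+t_-e^{-i\chi})\big]+O(\epsilon|\mathbf a|t_+)\Big\},\\
\mathrm{Var}\,\varphi&=\sigma^2\,[1+O(\epsilon)],
\end{aligned}} \tag{15}
$$

where

$$
t_+=\int_0^te^{-\Gamma t'/2}dt',\qquad t_-=\int_0^te^{-(\Gamma/2+2i\Omega)t'}dt' .
$$

Equation (15) includes all sound modes, and its error constants do not depend on the number of cycles. It is derived in Appendix B.

The simplest case is $\Omega^{-1}\ll t\ll\Gamma^{-1}$, where $t_+\simeq t\gg|t_-|$. Two choices of delay then select the two components:

$$
\langle\varphi\rangle-\varphi_0\simeq\frac{8m}{3\pi}\frac{Ma_xRt}{\hbar}\quad(\chi=3\pi/2),\qquad
\langle\varphi\rangle-\varphi_0\simeq\frac{4m}{3\pi}\frac{Ma_yRt}{\hbar}\quad(\chi=0). \tag{16}
$$

The first choice sends the vortex to the leading ring, as in Ref. [3]. Its bias exceeds the static one by the growing factor $(8m/3\pi^2W)\,Mc^2t/\hbar$. The second measures transverse acceleration, to which the static bias is blind, without turning the trap.

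## 5 A pumped accelerometer

The measurement consists of reading which ring holds the extra vortex at the end of the delay. Since $n_R>n_L$ is the event $\varphi>0$, its probability is

$$
P=\Phi\big(\langle\varphi\rangle/\sqrt{\mathrm{Var}\,\varphi}\big).
$$

Optimizing $\chi$ in Eq. (15) gives the coefficient $2|t_+-t_-|$ for $a_x$ and $|t_++t_-|$ for $a_y$. The sign can be chosen so that the small term $\varphi_0$ only helps. Along the better axis, to relative order $\epsilon$, the pump therefore achieves

$$
\delta a_{\rm pump}=\frac{3\pi\hbar\sigma}{4mMR\,t_{\rm eff}},\qquad t_{\rm eff}=\max\big(2|t_+-t_-|,\ |t_++t_-|\big)\ge\tfrac43t_+ . \tag{17}
$$

The last inequality follows from $|t_+-t_-|+|t_++t_-|\ge2t_+$.

We compare this with Eq. (10) at the same $N$, $T$, $\gamma$, $W$ and duration. Choose $\Gamma t\simeq2.5$, so that $\Gamma t_+\simeq1.43$ and $t/2\tau\simeq15\omega^2/\pi^2\Gamma^2\gg1$. To leading order in $\epsilon$,

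$$
\frac{\delta a_{\rm gate}}{\delta a_{\rm pump}}=\frac{4\,\Gamma t_{\rm eff}}{3\pi\sqrt{15}}\,\frac m{\mathcal M}\ \ge\ 0.2\,\frac m{\mathcal M}=0.4\,\frac{m}{W}\,\frac{MRc}{\hbar}. \tag{18}
$$

For $m>5\mathcal M$, one binary reading thus outperforms every gate-only protocol, even one with ideal monitoring and feedback. At fixed $m$ and $W$, the gain grows without limit with the ratio of $R$ to the healing length $\hbar/Mc$.

This readout also extracts most of the available information. For $\mathcal M\ll m\ll1$, the time derivative in Eq. (9) dominates. Using $\int U^2ds=M^2R^2\ell(3a_x^2+a_y^2)$, Eq. (8) becomes

$$
D^2\simeq\frac{\pi^2}{8}\Big(\frac{mMR}{\hbar\sigma}\Big)^2(3a_x^2+a_y^2)\,\frac t\Gamma . \tag{19}
$$

At $\Gamma t=2.5$, Eqs. (17) and (19) give $D/S<4$ along the chosen axis. With this modulation, no manipulation or monitoring of the gate can gain more than a factor of four.

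Table 1 evaluates these results. The pump operates at weak damping, whereas the threshold readout of Ref. [3] requires $\gamma>0.015$. In the middle row, it improves on the gate-only limit by a factor of 5 at equal damping, and by about 70 relative to the damping used in Ref. [3]. In the last row, an acceleration of $10^{-9}g$ produces the same bias as $10^{-6}g$ does in the static device.

| $\gamma$ | $\omega/\Gamma$ | $t$ (s) | Axis | Bias gain | $\delta a_{\rm pump}/g$ | $\delta a_{\rm gate}/g$, same $\gamma$ | $\delta a_{\rm gate}/g$, $\gamma=0.02$ |
|---|---|---|---|---|---|---|---|
| $10^{-3}$ | 6 | 0.18 | $y$ | 40 | $1.1\times10^{-4}$ | $5\times10^{-4}$ | $2\times10^{-3}$ |
| $10^{-4}$ | 64 | 1.5 | $x$ | 400 | $1.1\times10^{-5}$ | $6\times10^{-5}$ | $8\times10^{-4}$ |
| $10^{-5}$ | 640 | 2.3 | $x$ | 950 | $5\times10^{-6}$ | $1.5\times10^{-5}$ | $7\times10^{-4}$ |

*Table 1: Single-run resolution from Eq. (10) with $\beta=6/5$ and from the leading-order Eq. (17), for $m=0.2$ and the parameters of Sec. 2.1. The bias gain is relative to $\varphi_0$ at the same $|\mathbf a|$.*

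For a real trap these numbers are estimates, for four reasons.

- **Sound lifetime.** Quality factors up to about 27 were measured in the ring condensates of Ref. [16]. The last two rows require longer lifetimes.
- **Finite width.** The overlap of the rings shifts and splits the lowest doublet [4], which changes the tuning and the geometric coefficients. The stability result is less sensitive to geometry. In a Thomas-Fermi cloud at rest, each hydrodynamic mode obeys the same oscillator equation, so Eq. (13) applies to any mode frequency above $\nu$.
- **Nonlinearity.** A wave of gate amplitude $\varphi$ steepens on a time of order $8MR^2/\hbar\varphi$. This is about 10 s at $\varphi=\sigma$, and it limits the linear range for larger signals.
- **Gate size.** A wide moving barrier displaces atoms, which our point gate does not. Any signal generated in that way lies outside Eq. (10). The model also omits the weak dependence of the threshold on $a_y$ reported in Ref. [3].

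## 6 Conclusion

Within the acoustic model, we have obtained the bound on double-ring accelerometers sought in Ref. [3]. It holds for all gate sequences and all measurements of the gate phase, and it is attained at long times. For a single vortex under strong damping at 20 nK, it places the one-second resolution three orders of magnitude above the noise-free estimate.

Modulating the compressibility overcomes this limit. The elliptic waveform makes the bias accumulate over the sound lifetime while the noise stays thermal, and it gives access to both components of the acceleration. The next step is to test the predicted gain with two-dimensional stochastic Gross-Pitaevskii simulations.

## A Proof of the resolution bound

Define

$$
\theta_*=\theta_a-\varphi_0q,\qquad \tilde\theta=\theta-\theta_*,\qquad \tilde\rho=\rho+\frac{\tilde U}{\kappa\Lambda}, \tag{A.1}
$$

so that $\tilde U=U+\hbar v\theta_*'$. The function $q$ is twice continuously differentiable on the closed wire, and $q(\ell)-q(0)=1$. Hence $\theta_*(\ell)=\theta_*(0)$, and $\tilde\theta$ has the same gate phase as $\theta$.

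The first of Eqs. (3) becomes $\hbar(\partial_t+v\partial_s)\tilde\theta=-\kappa\Lambda\tilde\rho$. The second keeps its form, with the additional term

$$
-\frac{\hbar^2n_0}{M}\theta_*''+\frac\hbar\kappa(\partial_t+v\partial_s)\frac{\tilde U}{\Lambda}
$$

on the right. This term equals $f$, because

$$
-\frac{\hbar^2n_0}{M}\theta_*''+\frac{\hbar v}{\kappa}\tilde U'=-\frac{K\ell}{2}\theta_*''+\frac{\hbar v}{\kappa}U'=\frac{K\ell}{2}\varphi_0q'' .
$$

Thus $(\tilde\theta,\tilde\rho)$ solves the equations at zero acceleration, with the same gate rule and with $\xi$ replaced by $\xi-f$.

At the initial time, the bulk part of Eq. (5) is

$$
\frac{K\ell}{4}\int(\tilde\theta'-\varphi_0q')^2ds+\frac\kappa2\int\Big(\tilde\rho+\frac{\hbar v\tilde\theta'}{\kappa}\Big)^2ds .
$$

The combination in the second integral is independent of $\tilde\theta$, and its distribution does not depend on $\mathbf a$. For an open gate, $\tilde\theta$ is the zero-acceleration Gaussian field shifted by $\varphi_0q$. In units of the covariance, this shift has squared length

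$$
\frac{K\ell\,\varphi_0^2}{2k_BT}\int q'^2ds=\frac65\frac{\varphi_0^2}{\sigma^2},
$$

since $\int q'^2ds=12/5\ell$.

For a closed gate we condition on $\varphi$. The remaining field $\tilde\theta-\varphi h$ is then shifted by $\varphi_0(q-h)$. Since $\int(q'-h')^2ds=2/5\ell$, the factor $6/5$ is replaced by $1/5$.

The history of $\varphi$ is therefore the same function of a Gaussian input at both accelerations. That input, consisting of the initial data and the noise, is translated by a vector of squared length $D^2$. By the Cameron-Martin formula [17], the likelihood ratio of the two inputs is $\exp(DZ-D^2/2)$, where $Z$ is standard normal for the unshifted input.

By the Neyman-Pearson lemma, among events of given probability $P(0)$, the shifted probability is largest for an upper half-line of $Z$ and smallest for a lower one. Hence

$$
\Phi\big(\Phi^{-1}[P(0)]-D\big)\le P(\mathbf a)\le\Phi\big(\Phi^{-1}[P(0)]+D\big), \tag{A.2}
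$$

which is Eq. (8).

To show that Eq. (11) is attained, set $E_J=0$ and $\Lambda=1$. Eliminate $\rho'$ from the second of Eqs. (3) using the first, multiply by $h$, and integrate over the wire:

$$
K(\varphi-\varphi_0)=\int h\,\xi\,ds+\frac{d}{dt}\int h\Big(\hbar\rho-\frac{\hbar^2v}{\kappa}\theta'-\eta\theta\Big)ds . \tag{A.3}
$$

The last integral is stationary with finite variance, so it contributes $O(1/t)$ to the time average. Since $\int h^2ds=\ell/6$, the time average of $\varphi$ is Gaussian with mean $\varphi_0$ and variance $(2\tau\sigma^2/t)[1+o(1)]$. The event that it is positive therefore has $S/D\to1$.

## B Sound modes under elliptic modulation

### B.1 Mode equations

Set $E_J=0$ and use the substitution (A.1) with $q$ omitted. Now $\tilde U=U/(1-\mathcal M^2)$, and the initial fields have zero mean. Expand $\tilde\theta$ and $\tilde\rho$ in $e^{ijs/2R}$, with coefficients $\theta_j$ and $\rho_j$, and put

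$$
z_j=-4\theta_j,\qquad w_j=-\frac{4\kappa\rho_j}{\hbar j\omega}.
$$

Only odd $j$ contribute to the gate phase:

$$
\varphi=\varphi_0+\mathrm{Re}\sum_{j=1,3,\dots}z_j .
$$

These modes are independent and obey

$$
\begin{aligned}
(\partial_t+ij\Omega)z_j&=-j\omega\Lambda w_j,\\
(\partial_t+ij\Omega)w_j&=j\omega z_j-\Gamma(\Lambda w_j+i\mathcal Mz_j)+u_j(\partial_t+ij\Omega)(\Lambda^{-1}-1)+\xi_j,
\end{aligned}\tag{B.1}
$$

where $u_j=-4\tilde U_j/\hbar j\omega$. For odd $j$, the sine coefficient of $x(s)$ is $16R/[\pi j(4-j^2)]$ and the cosine coefficient of $y(s)$ is $-8R/[\pi(4-j^2)]$. Therefore

$$
u_j=\frac{16MR\,(a_y+2ia_x/j)}{\pi\hbar\omega\,j(4-j^2)(1-\mathcal M^2)} . \tag{B.2}
$$

Let $\sigma_j^2=8\sigma^2/\pi^2j^2$, whose sum over odd $j$ is $\sigma^2$. The initial pair $(z_j,w_j)$ is a circular complex Gaussian with covariance $2\sigma_j^2[I+O(\mathcal M)]$. The circular white noise $\xi_j$ has strength $4\Gamma\sigma_j^2(1-\mathcal M^2)$. Since Eq. (B.1) is linear, $\varphi$ is exactly Gaussian.

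### B.2 Exact homogeneous solution

Drop damping, forcing and noise, and remove the factor $e^{-ij\Omega t}$. Then $\ddot w+j^2\omega^2\Lambda w=0$.

Write $\Delta=\mathrm{dn}\,\vartheta$ and $Y=\Delta w$, and let primes denote $d/d\vartheta$ in this subsection. Equation (12) gives $\ddot w=\nu^2\Delta^2(\Delta Y''-\Delta''Y)$. With $\Delta''=(2-m)\Delta-2\Delta^3$, we obtain the Lamé equation

$$
Y''+QY=0,\qquad Q=\lambda_j-2+m+2\Delta^2 . \tag{B.3}
$$

A positive function $F$ yields solutions $\sqrt F\exp(\pm iC\int d\vartheta/F)$ precisely when

$$
2FF''-F'^2+4QF^2=4C^2 .
$$

Using $\Delta'^2=(1-\Delta^2)(\Delta^2-1+m)$, substitution verifies this for

$$
F=\lambda_j-\Delta^2,\qquad C^2=\lambda_j(\lambda_j-1)(\lambda_j-1+m).
$$

Both are positive for $\lambda_j>1$, which proves Eq. (13).

Equivalently, the Ermakov-Lewis variables [18]

$$
X_\pm=\frac1{r_j}\Big(b_jz_j-\frac{\dot b_jw_j}{j\omega}\Big)\pm i\,\frac{w_j}{b_j} \tag{B.4}
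$$

rotate as $\dot X_\pm=i(\pm\dot\Theta_j-j\Omega)X_\pm$. This change of variables is periodic in time. For $\nu\simeq\omega/2$ it differs from $z_j\pm iw_j$ by a matrix of size $O(m)$, uniformly in $j$.

### B.3 One cycle

All estimates below are uniform in $j$ and $p$. Put $\omega_p=2\pi/t_p=\omega[1+O(\epsilon)]$. Equation (12) gives

$$
\Lambda^{-1}-1=m(1-\cos\omega_pt)+O(m^2),\qquad \partial_t\Lambda^{-1}=m\omega_p\sin\omega_pt+O(m^2\omega).
$$

Restoring all terms of Eq. (B.1), we find

$$
\dot X_\pm=i(\pm\dot\Theta_j-j\Omega)X_\pm-\frac\Gamma2(X_\pm-X_\mp)\pm im\omega_pu_j\sin\omega_pt\pm i\xi_j+\dots \tag{B.5}
$$

The omitted terms are a matrix $O(\epsilon\Gamma)$ acting on $X$, a force $O(\epsilon m\omega j|u_j|)$, and a noise $O(\epsilon)\xi_j$. Because the undamped problem was solved exactly, every omitted term proportional to $X$ carries a factor $\Gamma$.

After removing the exact rotation, each nonresonant term contains a factor $e^{i\psi(t)}$. Its phase satisfies $\dot\psi=n\omega_p[1+O(\epsilon)]$ and $\ddot\psi=O(|n|\epsilon\omega^2)$, with $\dot\psi$ periodic and $|n|\in\{2j,\,j\pm1\}$ nonzero. One integration by parts, together with $|e^{i\psi(t_p)}-e^{i\psi(0)}|=O(|n|\epsilon)$, gives

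$$
\int_0^{t_p}e^{i\psi}dt=O(\epsilon t_p).
$$

This estimate covers the coupling between $X_+$ and $X_-$, the cross-correlation of their noises, and every component of the drive except the resonant one at $j=1$.

With $\delta=\Gamma t_p/2=O(\epsilon)$, one cycle therefore acts as

$$
X\mapsto A_jX+k_j+\zeta_j,\qquad A_j=\mathcal R_j\,[e^{-\delta}I+O(\epsilon\delta)] . \tag{B.6}
$$

Here $\mathcal R_j$ is diagonal and unitary, and Eq. (14) gives $\mathcal R_1=\mathrm{diag}(1,e^{-2i\Omega t_p})$. The displacements are

$$
k_1=\pi mu_1\left[\binom11+O(\epsilon)\right],\qquad k_j=O(\epsilon mj|u_j|)\quad(j\ge3).
$$

The noises $\zeta_j$ are independent between cycles, with covariance $8\delta\sigma_j^2[I+O(\epsilon)]$.

### B.4 Many cycles

For small $\epsilon$ we have $\|A_j\|\le e^{-\delta/2}$. Telescoping then gives

$$
\|A_j^n-e^{-n\delta}\mathcal R_j^n\|=O(\epsilon\,n\delta\,e^{-n\delta/2}).
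$$

The sum of this error over $n<p$ is $O[\epsilon\min(p,\delta^{-1})]=O(\epsilon t_+/t_p)$. Summing the geometric series for $j=1$, we obtain

$$
\langle X_\pm\rangle=\tfrac12m\omega u_1\,[t_\pm+O(\epsilon t_+)] . \tag{B.7}
$$

By Eq. (B.2), $\sum_jj|u_j|=O(MR|\mathbf a|/\hbar\omega)$. All modes with $j\ge3$ together therefore contribute $O(\epsilon mMR|\mathbf a|t_+/\hbar)$ to $\langle\varphi\rangle$.

Write the covariance of $X$ after $n$ cycles as $4\sigma_j^2(I+B_n)$, with $B_0=O(\epsilon)$. Equation (B.6) gives $B_{n+1}=A_jB_nA_j^\dagger+O(\epsilon\delta)$, so

$$
\|B_{n+1}\|\le e^{-\delta}\|B_n\|+O(\epsilon\delta).
$$

Hence $B_n=O(\epsilon)$ for all $n$, including when $\delta=0$.

During the final delay, $\Lambda=1$ and the homogeneous evolution does not increase the energy of any mode. The errors in the means and the departure from thermal covariance therefore keep their orders. The two $j=1$ amplitudes acquire the factors $e^{\pm i\chi}$, up to $O(\epsilon)$.

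Finally, $z_j=(X_++X_-)/2$ up to relative order $m$, and circularity gives $\mathrm{Var}(\mathrm{Re}\,z_j)=\sigma_j^2[1+O(\epsilon)]$. Summing over odd $j$ and inserting $u_1$ from Eq. (B.2) proves Eq. (15).
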